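\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Nonlinear filtering with fractional noises]{Nonlinear filtering with fractional noises: small noise asymptotics and a phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
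When a diffusion is observed in a small white noise, its conditional law is nearly Gaussian, and the optimal accuracy is that of the Kalman-Bucy filter with frozen coefficients. We determine when this principle holds for multidimensional nonlinear systems whose state and observations are driven by fractional Brownian motions with Hurst exponents $H_1$ and $H_2$. If $H_2-H_1<3/4$, we prove asymptotic normality of the conditional law, find the exact asymptotics of the optimal error, and approach it by explicit filters. The threshold is sharp. If $H_2-H_1\ge 3/4$, the principle fails for every non-affine scalar sensor, and a strictly convex sensor reveals the state without error at any noise level.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The nonlinear filtering problem}
Suppose that a state process in $\Real^d$,
\begin{equation}\label{Xeq}
X_t=X_0+\int_0^t b(X_s)ds+\int_0^t\sigma(X_s)dW_s,
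\end{equation}
has to be estimated from the $\Real^m$-valued observations
\begin{equation}\label{Yeq}
Y_t=\int_0^t h(X_s)ds+\sqrt\eps\, V_t,
\end{equation}
where $W$ and $V$ are independent noises. With $\F^Y_T=\sigma\{Y_t,t\le T\}$, the optimal estimator and its error are
\[
\widehat X_T=\E(X_T|\F^Y_T),\qquad P_T(\eps)=\E|X_T-\widehat X_T|^2 .
\]

Neither can be computed in general, but much is known for small $\eps$ when $W$ and $V$ are Brownian motions \cite{KBS,P86,Ben,P91}. If $h$ is one-to-one, only the most recent observations matter, and over such a short time the system is almost linear. For $d=m=1$ this leads to
\begin{equation}\label{Picard}
P_T(\eps)=\sqrt\eps\;\E\Big|\frac{\sigma(X_T)}{h'(X_T)}\Big|\,\big(1+o(1)\big),\qquad\eps\to0,
\end{equation}
which is the steady-state Kalman-Bucy error, with the coefficients frozen at $X_T$.

\subsection{Fractional noises}
Now let the components of $W$ and $V$ be independent fractional Brownian motions (fBm) with Hurst exponents $H_1$ and $H_2$ in $(0,1)$, so that $\E(W^i_t-W^i_s)^2=|t-s|^{2H_1}$ and $\E(V^i_t-V^i_s)^2=|t-s|^{2H_2}$. Put
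\[
\gamma=1+H_1-H_2,\qquad \nu=H_1/\gamma .
\]
The scalar linear model, $b(x)=\beta x$, $\sigma=1$, $h(x)=\mu x$, $X_0=0$, was solved by Afterman, Chigansky, Kleptsyna and Marushkevych \cite{ACKM}. They proved that, for all $H_1$ and $H_2$,
\begin{equation}\label{linear}
\lim_{\eps\to0}\eps^{-\nu}P_T(\eps)=P_\infty(0,\mu),
\end{equation}
where $P_\infty(0,\mu)$ is the large time limit of the error for $\beta=0$ and $\eps=1$.

Their analysis concerns the linear equation for the weight function of the filter, and the proofs of \eqref{Picard} rest on the Markov property. A nonlinear fractional system offers neither tool, which leaves the following questions.

\begin{enumerate}
\item Does freezing the coefficients still give the exact optimal accuracy?
\item Is the conditional law asymptotically Gaussian?
\item Can a simple filter attain this accuracy, and do so uniformly in time?
\item Does nonlinearity create effects that the linear theory does not show?
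\end{enumerate}

We answer the first three affirmatively when $H_2-H_1<\frac34$. The fourth also has a positive answer, and the new effect begins exactly at $H_2-H_1=\frac34$.

\section{The main results}

Throughout, $X_0$ is independent of $(W,V)$ and has finite moments of all orders. The function $h$ is of class $C^2$, its first two derivatives are bounded, and $|h(x)-h(y)|\ge c|x-y|$ for some $c>0$. The noise $W$ is $d$-dimensional, and the state equation is of one of two types.

\begin{enumerate}
\item[(A)] \emph{Additive noise.} $H_1\in(0,1)$, $b$ is Lipschitz, and $\sigma$ is a constant invertible matrix.
\item[(M)] \emph{Multiplicative noise.} $H_1>\frac14$, the functions $b,\sigma$ are bounded with all their derivatives, and $\sigma\sigma^\top\ge cI$. Equation \eqref{Xeq} is understood in the geometric rough path sense.
\end{enumerate}

An interval $\T$ is called \emph{admissible} if $\inf\T>0$ and $\sup_{t\le\sup\T}\E|b(X_t)|^p<\infty$ for all $p$. Compact subintervals of $(0,\infty)$ are admissible, and so is $[1,\infty)$ if $b$ is bounded or $X$ has bounded moments.

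\subsection{General asymptotics}
Let $\mathcal K$ be the set of $w\in C_c^\infty(0,\infty)$ with $\int w=1$, and let $\widehat w$ denote the Laplace transform. With $\kappa(H)=\Gamma(2H+1)\sin(\pi H)$, define
\[
\cE(w)=\frac1{2\pi}\int_\Real\Big(\kappa(H_1)\frac{|1-\widehat w(i\omega)|^2}{|\omega|^{1+2H_1}}+\kappa(H_2)\frac{|\widehat w(i\omega)|^2}{|\omega|^{2H_2-1}}\Big)d\omega,
\qquad p_*=\inf_{w\in\mathcal K}\cE(w).
\]
Lemma \ref{lem:scalar} shows that $p_*$ is the constant $P_\infty(0,1)$ from \eqref{linear}. Set
\[
N(x)=h'(x)\sigma(x),\qquad D(x)=N(x)^\top N(x),\qquad
\Sigma(x)=p_*\,\sigma(x)D(x)^{-\nu}\sigma(x)^\top .
\]
Let $\Pi^\eps_T$ be the conditional law of $\eps^{-\nu/2}(X_T-\widehat X_T)$ given $\F^Y_T$, and let $\cW_2$ be the quadratic Wasserstein distance.

\begin{thm}\label{thm:main}
Let $H_2-H_1<\frac34$. Then, as $\eps\to0$, uniformly over $T$ in any admissible interval,
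\begin{equation}\label{BvM}
\E\,\cW_2^2\Big(\Pi_T^\eps,\ \cN\big(0,\Sigma(X_T)\big)\Big)\to0 .
\end{equation}
Consequently, with the same uniformity,
\begin{equation}\label{cov}
\E\big|\eps^{-\nu}\Cov(X_T|\F^Y_T)-\Sigma(X_T)\big|\to0
\end{equation}
and $\eps^{-\nu}P_T(\eps)-\E\tr\Sigma(X_T)\to0$.
\end{thm}

\begin{rem}
\

\noindent a) For $H_1=H_2=\frac12$ we have $p_*=1$ and $\nu=\frac12$, and \eqref{Picard} is recovered. Closed forms for $p_*$ are given in \cite{ACKM} when the exponents are equal or one of them is $\frac12$. For example, if $H_1=H_2=H$ and $d=m=1$, the theorem reads
\[
P_T(\eps)=\eps^H\,\tfrac12\Gamma(2H+1)(1+\sin\pi H)\;\E\frac{|\sigma(X_T)|^{2-2H}}{|h'(X_T)|^{2H}}\,\big(1+o(1)\big).
\]

\noindent b) The theorem includes the range $\frac12\le H_2-H_1<\frac34$. There the drift of $Y$ is too rough to be a Cameron-Martin shift of $V$, even in the linear model. The usual change of measure of nonlinear filtering is then unavailable, and this is the hardest part of the proof.

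\noindent c) Suppose that $[1,\infty)$ is admissible and the law of $X_T$ converges weakly to some $\mu_\infty$, as for the dissipative equations of \cite{Hai}. By the uniformity in $T$, both $\eps^{-\nu}\liminf_{T\to\infty}P_T(\eps)$ and $\eps^{-\nu}\limsup_{T\to\infty}P_T(\eps)$ converge to $\int\tr\Sigma\,d\mu_\infty$. In this sense the large time and small noise limits commute.
\end{rem}

\subsection{Nearly optimal filters}
The relevant time scale is
\[
\delta=\eps^{1/(2\gamma)},\qquad\text{so that}\quad \delta^{H_1}=\eps^{\nu/2}.
\]
Let $h^-$ be a Lipschitz extension of $h^{-1}$ to $\Real^m$, and start from the crude estimator
$\check X_T=h^-\big((Y_T-Y_{T-\delta})/\delta\big)$. For $w\in\mathcal K$ define the matrix kernel
\[
\mathcal A(x,t)=A(x)\,w\big(tA(x)\big)D(x)^{-1}N(x)^\top,\qquad A(x)=D(x)^{1/(2\gamma)},
\]
and the filter
\begin{equation}\label{filter}
\overline X_T=\check X_T+\frac1\delta\,\sigma(\check X_T)\int_0^T\mathcal A\Big(\check X_T,\frac{T-t}\delta\Big)\big(dY_t-h(\check X_T)dt\big).
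\end{equation}
The kernel is smooth in $t$, and the integral is defined by integration by parts.

\begin{thm}\label{thm:filter}
Let $H_2-H_1<\frac34$. There is a constant $C_*$ such that for every $w\in\mathcal K$ and every admissible $\T$,
\[
\limsup_{\eps\to0}\ \sup_{T\in\T}\ \eps^{-\nu}\,\E\big|\overline X_T-\widehat X_T\big|^2\le C_*\big(\cE(w)-p_*\big).
\]
\end{thm}

The right hand side can be made arbitrarily small. The filter \eqref{filter} does not involve $b$ and uses only the observations from a window of length $O(\delta)$. Thus, despite the long memory of the noises, older observations are useless to the first order.

\subsection{Beyond the threshold}
If $H_2-H_1\ge\frac34$, then $H_1<\frac14$ and the state equation is of type (A). Define
\[
a(x)=N(x)N(x)^\top,
\]
and let $\mathcal O$ be the open set of points that have a neighbourhood on which $a$ is one-to-one.

\begin{thm}\label{thm:super}
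Let $H_2-H_1\ge\frac34$ and $T>0$.

\noindent 1. For every $\eps>0$, the matrix $a(X_T)$ coincides a.s. with an $\F^Y_T$-measurable one. In particular, if $a$ is one-to-one, then $P_T(\eps)=0$ for all $\eps>0$.

\noindent 2. As $\eps\to0$,
\[
\eps^{-\nu}\,\E\Big(\tr\Cov(X_T|\F^Y_T)\,\one_{\{X_T\in\mathcal O\}}\Big)\to0,
\]
and \eqref{BvM} and \eqref{cov} fail whenever $\mathcal O\neq\emptyset$. For $d=m=1$ they fail for every non-affine $h$.
\end{thm}

\begin{rem}
Take, for instance, $X=W$ and $h(x)=2x+\sqrt{1+x^2}$. If $H_2-H_1\ge\frac34$, the state is recovered exactly, however strong the noise. If $H_2-H_1<\frac34$, then $P_T(\eps)>0$ for every $\eps$, by Theorem \ref{thm:main} and monotonicity in $\eps$. Linear models show no such transition, because $a$ is constant for them. We do not determine the asymptotics beyond the threshold on the event $\{X_T\notin\mathcal O\}$.
\end{rem}

\section{Related literature}

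\subsection{Small noise in Markov models}
Expansions of the nonlinear filter were derived formally in \cite{KBS} and justified by Picard \cite{P86}. An analytic approach appears in \cite{Ben}, multidimensional systems are treated in \cite{P91}, and large deviations of the conditional law in \cite{PZ}. All these works assume Brownian noises.

\subsection{Filtering with fractional noises}
Equations for nonlinear fractional filters were obtained in, e.g., \cite{CD,KLR,XZ}. The exact error asymptotics that we know of are for scalar linear models: equal Hurst exponents in \cite{KlLB} and arbitrary ones in \cite{ACKM}, see also the survey \cite{CK}.

\subsection{Mixed processes}
A Gaussian counterpart of the threshold is known. On a finite interval, the sum of two independent fBm's is equivalent in law to the rougher one if and only if their exponents differ by more than $\frac14$ \cite{Cher,vZ}. In \eqref{Yeq} the two summands have regularities $1+H_1$ and $H_2$, whose difference is $\gamma$. Estimation of a random volatility hidden under a rougher noise is studied in \cite{CDL,CDM}. The quadratic statistics of Section \ref{sec:super} are in the spirit of these papers.

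\subsection{Contribution of this paper}
To our knowledge, Theorem \ref{thm:main} gives the first exact small noise asymptotics of the optimal nonlinear filter with fractional noises, and Theorem \ref{thm:super} shows that its range cannot be enlarged. The main technical step is Lemma \ref{lem:high}. It says that the high frequencies of the observations are uninformative, although the signal is not Gaussian and may have infinite Cameron-Martin norm.

Several devices are borrowed. Bounding an error from below by revealing side information is standard. The truncated second moment method for likelihood ratios comes from hypothesis testing \cite{IS} and the theory of random Gaussian shifts \cite{Sha}. In Lemma \ref{lem:struct} we apply It\^o's formula along the conditional means of a Volterra process, as in \cite{VZ}, and use a decomposition modelled on paraproducts \cite{GIP}.

\section{Preliminaries}

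\subsection{Notations and tools}
We write $\|\cdot\|_p$ for the $L^p(\Omega)$ norm, $2\le p<\infty$ unless $p=1$ is indicated, and $|\cdot|$ for the Euclidean norm of a vector or a matrix. The constants $C,c>0$ never depend on $\eps$ or $T\in\T$. For any real $u$ we put $t_+^u=t^u\one_{\{t>0\}}$, and
\[
I^uf(t)=\frac1{\Gamma(u)}\int_0^t(t-s)^{u-1}f(s)ds,\qquad u>0 .
\]
The spectrum of $D(x)$ stays in a compact subset of $(0,\infty)$, so smooth functions of $D(x)$ are bounded and Lipschitz in $x$. Let $c_0>0$ be a lower bound for the spectrum of $A(x)$. We set
\[
\alpha=H_2-\tfrac12,\qquad \eta=H_1\wedge(1-H_1),\qquad c_i=\sqrt{\kappa(H_i)},\qquad \phi_i(t)=\frac{c_i\,t_+^{H_i-1/2}}{\Gamma(H_i+\frac12)},
\]
for $i=1,2$. Note that $\gamma=\frac12+H_1-\alpha$, and that the condition of Theorem \ref{thm:main} is $\gamma>\frac14$.

By \cite{MvN} we may assume that $W=\overline W+\widetilde W$ on $\Real_+$, where
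\begin{equation}\label{MvN}
\overline W_t=\int_{-\infty}^0\big(\phi_1(t-r)-\phi_1(-r)\big)dB_r,\qquad \widetilde W_t=\int_0^t\phi_1(t-r)dB_r .
\end{equation}
Likewise $V=\overline V+\widetilde V$, with $\phi_2$ and $B^\circ$ in place of $\phi_1$ and $B$. Here $B$ and $B^\circ$ are two-sided Brownian motions, independent of each other and of $X_0$. The processes $\overline W$ and $\overline V$ are smooth for $t>0$, with
\begin{equation}\label{past}
\|\overline W_t'\|_p\le Ct^{H_1-1},\qquad \|\overline V_t'\|_p\le Ct^{H_2-1}.
\end{equation}

\begin{lem}\label{lem:local}
For $0\le s\le t\le\sup\T$ with $t-s\le1$, the $L^p$ norms of
\[
X_t-X_s-\sigma(X_s)(W_t-W_s)\quad\text{and}\quad h(X_t)-h(X_s)-N(X_s)(W_t-W_s)
\]
are at most $C|t-s|^{H_1+\eta}$. Moreover, $\|X_t-X_s\|_p\le C|t-s|^{H_1}$ and, for $T\in\T$ and small $\eps$,
\begin{equation}\label{crude}
\|\check X_T-X_T\|_p\le C\delta^{H_1}.
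\end{equation}
\end{lem}

\begin{proof}
In case (A) the first expression equals $\int_s^tb(X_r)dr$. In case (M) take $\varrho\in(3\vee H_1^{-1},4)$, and let $\omega_{s,t}$ be the homogeneous $\varrho$-variation norm on $[s,t]$ of the rough path lift of $(t,W_t)$. This norm has all moments \cite[Theorem 15.33 and Section 9.4]{FV}, so $\|\omega_{s,t}\|_p\le C|t-s|^{H_1}$ by scaling. Davie's estimate \cite[Corollary 10.15]{FV} gives
\[
|X_t-X_s-b(X_s)(t-s)-\sigma(X_s)(W_t-W_s)|\le C(\omega_{s,t}^2+\omega_{s,t}^4).
\]
This proves the bounds for $X$, and Taylor's formula gives the one for $h(X)$. Finally, \eqref{crude} follows from \eqref{Yeq}, since $\sqrt\eps\,\delta^{H_2-1}=\delta^{H_1}$.
\end{proof}

The next lemma, proved in Appendix \ref{app}, shows that in the linear problem the remote past of the noises is of no help.

\begin{lem}\label{lem:scalar}
Let $d=m=1$, and let $p_L$ be the conditional variance of $\widetilde W_L$ given $\int_0^t\widetilde W_sds+\widetilde V_t$, $t\le L$. Then $p_L\uparrow p_*$ as $L\to\infty$, and $p_*=P_\infty(0,1)\in(0,\infty)$.
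\end{lem}

\subsection{Proof preview}
We reveal to the observer the entire past of both noises up to time $T-L\delta$, with $L$ large. On the remaining window, after rescaling, the system is close to a conditionally Gaussian \emph{frozen} model, whose error is given by Lemma \ref{lem:scalar}. The filter \eqref{filter} nearly attains this error without any extra information. It therefore suffices to prove that the optimal filters of the true and the frozen models are close.

Closeness of the signals does not imply this, as Theorem \ref{thm:super} shows. After whitening, the observation is a sequence $S_\lambda+\xi_\lambda$ of Haar coefficients, where the $\xi_\lambda$ are standard normal and the $2^j$ signal coefficients of level $j$ have size $2^{-j\gamma}$. Any fixed number of levels is easily handled, so we must show that the high levels carry almost no information. Their energy $\sum_j2^{j(1-2\gamma)}$ is finite only for $\gamma>\frac12$. However, the likelihood ratio is governed by the overlap $\sum S_\lambda\cdot S'_\lambda$ of two independent copies of the signal. Cancellations reduce this to $\sum_j2^{j(1/2-2\gamma)}$, which is finite for $\gamma>\frac14$. We obtain exponential bounds for the overlap by writing it as a stochastic integral.

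\section{Proof of Theorems \ref{thm:main} and \ref{thm:filter}}

\subsection{The local problem}\label{sec:local}
Fix $L\ge1$ and let $L\delta\le1\wedge\inf\T$. The time $T\in\T$ may depend on $\eps$ arbitrarily, so all the limits below are uniform in $T$. Constants may depend on $L$ unless we say otherwise. Put $t_0=T-L\delta$ and $x=X_{t_0}$.

In this section $W$ denotes the rescaled process $\delta^{-H_1}(W_{t_0+\delta t}-W_{t_0})$. Similarly, $V$, $B$ and $B^\circ$ are rescaled with the exponents $H_2$, $\frac12$ and $\frac12$. The representation \eqref{MvN} holds for the rescaled processes, and $\overline W,\widetilde W,\overline V,\widetilde V$ now refer to them. Let $\zeta$ consist of $X_0$ and the restrictions of $B$ and $B^\circ$ to $(-\infty,0]$, and let $\F_r=\sigma\{\zeta,\ B_s, 0\le s\le r\}$.

For $t\in[0,L]$ define the $\F_t$-adapted processes
\[
U_t=\delta^{-H_1}\big(h(X_{t_0+\delta t})-h(x)\big),\qquad N_t=N(X_{t_0+\delta t}),\qquad U^0_t=N_0W_t .
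\]
By Lemma \ref{lem:local},
\begin{equation}\label{Uest}
\begin{aligned}
&\|U_t-U_s-N_s(W_t-W_s)\|_p\le C\delta^\eta|t-s|^{H_1+\eta},\\
&\|U_t-U_s\|_p+\|N_t-N_s\|_p\le C|t-s|^{H_1}.
\end{aligned}
\end{equation}
In particular, $\|U_t-U_t^0\|_p\le C\delta^\eta$. Since $\sqrt\eps=\delta^\gamma$, the rescaled observation is
\[
Z_t:=\delta^{-1-H_1}\big(Y_{t_0+\delta t}-Y_{t_0}-\delta t\,h(x)\big)=\int_0^tU_sds+V_t .
\]
Its frozen version is $Z^0_t=\int_0^tU^0_sds+V_t$. Set
\[
\G=\F_0\vee\sigma\{Z_t,t\le L\}\supseteq\F^Y_T,\qquad \G^0=\F_0\vee\sigma\{Z^0_t,t\le L\},
\]
and $\widehat W=\E(W_L|\G)$, $\widehat W^0=\E(W_L|\G^0)$.

Given $\F_0$, the frozen model is Gaussian. Write $N_0=O_1\diag(\mu_i)O_2^\top$, where $O_1,O_2$ have orthonormal columns. By rotation invariance, the model splits into pure noise and $d$ independent scalar problems as in Lemma \ref{lem:scalar}, with gains $\mu_i$. By self-similarity, their errors are $\mu_i^{-2\nu}p_{L\mu_i^{1/\gamma}}$. Hence the conditional law of $W_L$ given $\G^0$ is $\cN(\widehat W^0,\Upsilon)$, where $\Upsilon$ is a function of $D(x)$ and
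\begin{equation}\label{Ups}
p_{c_0L}D(x)^{-\nu}\le\Upsilon\le p_*D(x)^{-\nu}.
\end{equation}

\subsection{The Haar coefficients}
By the stochastic Fubini theorem, $I^{1-\alpha}\widetilde V=c_2I^1B^\circ$. Therefore
\begin{equation}\label{white}
I^{1-\alpha}(Z-\overline V)=c_2\,I^1\big(c_2^{-1}I^{1-\alpha}U+B^\circ\big).
\end{equation}
Since $I^{1-\alpha}$ and $I^1$ are injective, $\G$ is generated by $\F_0$ and $c_2^{-1}I^{1-\alpha}U+B^\circ$.

Let $(\chi_\lambda)$ be the Haar basis of $L^2(0,L)$. Let $\Lambda_j$, $j\ge0$, index the $2^j$ functions supported on intervals of length $2^{-j}L$, with the constant function added to $\Lambda_0$. Define
\[
S_\lambda(f)=c_2^{-1}\int_0^L\chi_\lambda\,d(I^{1-\alpha}f),
\]
a linear combination of at most three values of $I^{1-\alpha}f$. Then $\G$ is generated by $\F_0$ and the variables
\[
z_\lambda=S_\lambda(U)+\xi_\lambda,\qquad \xi_\lambda=\int_0^L\chi_\lambda dB^\circ .
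\]
The $\xi_\lambda$ are i.i.d. standard normal vectors, independent of $\F_L$. The same holds for $\G^0$ with $z^0_\lambda=S_\lambda(U^0)+\xi_\lambda$. Let $\G_n$ and $\G^0_n$ be the $\sigma$-algebras obtained by keeping only the levels $j<n$.

\begin{lem}\label{lem:haar}
Let $f$ be a function from $(-\infty,L]$ to a Banach space, vanishing on $(-\infty,0)$.

\noindent 1. If $\|f(t)-f(s)\|\le|t-s|^\theta$ with $0<\theta<1+\alpha$, then
\[
\|S_\lambda(f)\|\le C2^{-j(\theta-\alpha+1/2)},\qquad\lambda\in\Lambda_j .
\]

\noindent 2. Let $0<\alpha<\theta$ and $q\in\{1,2\}$. If $\int_{-\infty}^L\|f(t)-f(t-u)\|^qdt\le u^{q\theta}$ for all $u>0$, then
\[
\Big(\sum_{\lambda\in\Lambda_j}\|S_\lambda(f)\|^q\Big)^{1/q}\le C2^{-j(\theta-\alpha+1/2-1/q)} .
\]
\end{lem}

\begin{proof}
Let $\chi_\lambda$ be a non-constant function with support $[t_\lambda,t_\lambda+\tau]$, $\tau=2^{-j}L$. The constant function only affects the value of $C$.

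\noindent 1. We have
\[
S_\lambda(f)=C\tau^{1/2-\alpha}\int\psi(u)f(t_\lambda+\tau u)du,\qquad
\psi(u)=2(\tfrac12-u)_+^{-\alpha}-(-u)_+^{-\alpha}-(1-u)_+^{-\alpha}.
\]
The function $\psi$ is locally integrable, vanishes for $u>1$, is $O(|u|^{-2-\alpha})$ at $-\infty$, and has zero integral. Subtract $f(t_\lambda)$ under the integral and use $\int|\psi(u)||u|^\theta du<\infty$.

\noindent 2. By Fubini's theorem, $I^{1-\alpha}f=I^1g$, where $g$ is the Marchaud derivative
\[
g(t)=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\frac{f(t)-f(t-u)}{u^{1+\alpha}}\,du .
\]
By Minkowski's inequality,
\[
\|g-g(\cdot-v)\|_{L^q(-\infty,L]}\le C\int_0^\infty(u\wedge v)^\theta u^{-1-\alpha}du\le Cv^{\theta-\alpha}.
\]
Now $c_2\|S_\lambda(f)\|\le\tau^{-1/2}\int_{t_\lambda+\tau/2}^{t_\lambda+\tau}\|g(t)-g(t-\tau/2)\|dt$. Apply H\"older's inequality and sum over these disjoint intervals.
\end{proof}

\subsection{The structure of the signal}
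The next lemma is needed when $\gamma\le\frac12$, that is, when $H_1\le\alpha$. In this case $H_1<\frac12$ and $\alpha>0$. All processes on $[0,L]$ are extended by zero to negative times.

\begin{lem}\label{lem:struct}
Let $H_1\le\alpha$. Each of the processes $U$ and $U^0$ has the form
\[
\int_0^tk(t,r)dB_r+R_t,
\]
where $k(t,\cdot)$ is $\F_r$-adapted, $k(t,r)=0$ for $t\le r$, and for $r<t<t'\le L$,
\begin{equation}\label{kest}
\|k(t,r)\|_p\le C(t-r)^{H_1-\frac12},\qquad \|k(t',r)-k(t,r)\|_p\le C(t'-t)(t-r)^{H_1-\frac32}.
\end{equation}
The remainder satisfies, for some $\theta>\alpha$,
\begin{equation}\label{Rest}
\int_0^L\|R_t-R_{t-u}\|_2^2\,dt\le Cu^{2\theta},\qquad u>0 .
\end{equation}
\end{lem}

\begin{proof}
We will use that, as $H_1<\frac12$,
\begin{equation}\label{power}
\int_0^L\big(t^{H_1}-(t-u)_+^{H_1}\big)^2dt\le Cu^{2H_1+1}.
\end{equation}
For $U^0$ take $k(t,r)=\phi_1(t-r)N_0$ and $R=N_0\overline W$. By \eqref{past} and \eqref{power}, \eqref{Rest} holds with $\theta=H_1+\frac12>\alpha$.

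\medskip
\noindent\emph{Case (M).} Take $k(t,r)=\phi_1(t-r)N_r$. This satisfies \eqref{kest}, since $N$ is bounded. For $0\le s<t\le L$ put $u=t-s$ and $\varphi(r)=\phi_1(t-r)-\phi_1(s-r)$. Then
\begin{align*}
R_t-R_s={}&\big(U_t-U_s-N_s(W_t-W_s)\big)+N_s(\overline W_t-\overline W_s)\\
&+\Big(N_s\int_0^t\varphi\,dB-\int_0^t\varphi(r)N_rdB_r\Big).
\end{align*}
The first two terms have $L^2$ norms at most $Cu^{2H_1}$ and $C(t^{H_1}-s^{H_1})$. To bound the third, split $[0,t]$ at the points $r_0=t$ and $r_i=(t-2^iu)\vee0$, $i\ge1$. The block $[r_i,r_{i-1}]$ contributes
\[
(N_s-N_{r_i})\int_{r_i}^{r_{i-1}}\varphi\,dB-\int_{r_i}^{r_{i-1}}\varphi(r)(N_r-N_{r_i})dB_r .
\]
We have $\|\varphi\|_{L^2(r_i,r_{i-1})}\le Cu^{H_1}2^{i(H_1-1)}$. By \eqref{Uest}, the Cauchy-Schwarz inequality and the It\^o isometry, the contribution has $L^2$ norm at most $Cu^{2H_1}2^{i(2H_1-1)}$, which is summable in $i$. Thus \eqref{Rest} holds with $\theta=2H_1>\frac12>\alpha$.

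\medskip
\noindent\emph{Case (A).} Let $F(y)=\delta^{-H_1}\big(h(x+\delta^{H_1}y)-h(x)\big)$. This function is $\F_0$-measurable, and its first two derivatives are bounded uniformly in $\eps$. Let $F_v$ be the convolution of $F$ with $\cN\big(0,\sigma\sigma^\top\int_0^v\phi_1^2\big)$. Since $\int_0^v\phi_1^2=Cv^{2H_1}$,
\begin{equation}\label{Fv}
|F_v(y)-F_{\tilde v}(\tilde y)|+|F'_v(y)-F'_{\tilde v}(\tilde y)|\le C\big(|y-\tilde y|+|v^{H_1}-\tilde v^{H_1}|\big).
\end{equation}
Put $\beta_r=\delta^{1-H_1}b(X_{t_0+\delta r})$, so that $\|\beta_r\|_p\le C$. For $0\le r\le t$ define
\[
\Xi(r,t)=\int_0^r\beta_sds+\sigma\overline W_t+\sigma\int_0^r\phi_1(t-s)dB_s,\qquad G(t,r)=F'_{t-r}\big(\Xi(r,t)\big).
\]
Then $U_t=F(\Xi(t,t))$. Apply It\^o's formula to $r\mapsto F_{t-r}(\Xi(r,t))$. The second order term cancels with the derivative in the subscript, and we obtain
\[
U_t=F_t(\sigma\overline W_t)+\int_0^tG(t,r)\beta_rdr+\int_0^t\phi_1(t-r)G(t,r)\sigma\,dB_r .
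\]
Let $k(t,r)=\phi_1(t-r)G(t,r)\sigma$, and let $R_t$ be the sum of the first two terms. The function $G$ is bounded. Since $\partial_t\Xi(r,t)=\sigma\int_{-\infty}^r\phi_1'(t-s)dB_s$ has $L^p$ norm $C(t-r)^{H_1-1}$, \eqref{Fv} gives
\[
\|G(t',r)-G(t,r)\|_p\le C\big((t'-r)^{H_1}-(t-r)^{H_1}\big).
\]
This implies \eqref{kest}. Together with \eqref{past} and \eqref{Fv}, it also gives $\|R_t-R_s\|_2\le C(t^{H_1}-s^{H_1})+C(t-s)$ for $0\le s<t$. As $R_0=0$, \eqref{Rest} holds with $\theta=H_1+\frac12$.
\end{proof}

\begin{lem}\label{lem:K}
Let $\gamma>\frac14$, and let $S_\lambda$ stand for either $S_\lambda(U)$ or $S_\lambda(U^0)$. Then
\[
S_\lambda=\int_0^Lk_\lambda(r)dB_r+R_\lambda
\]
with adapted $k_\lambda$ and $\F_L$-measurable $R_\lambda$. Moreover, for some $c>0$, the variable
\[
K=\sum_{j\ge0}2^{cj}\bigg[2^{j/4}\max_{\Lambda_j}\big(|S_\lambda|+|R_\lambda|\big)+2^{-j/4}\Big\|\sum_{\Lambda_j}|k_\lambda|\Big\|_{L^2(0,L)}+\Big(\sum_{\Lambda_j}|R_\lambda|^2\Big)^{1/2}\bigg]
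\]
satisfies $\E K\le C$.
\end{lem}

\begin{proof}
If $H_1>\alpha$, take $k_\lambda=0$ and $R_\lambda=S_\lambda$. Apply part 1 of Lemma \ref{lem:haar} in $L^2(\Omega)$, with $\alpha\vee0<\theta<H_1\wedge(1+\alpha)$. It gives $\sum_{\Lambda_j}\|S_\lambda\|_2^2\le C2^{-2j(\theta-\alpha)}$, which controls the last term of $K$. The same bound in $L^p(\Omega)$ gives
\[
\E\max_{\Lambda_j}|S_\lambda|\le C2^{j/p}\,2^{-j/2},
\]
which controls the first term if $p>4$.

Let now $H_1\le\alpha$. Take $k_\lambda(r)=S_\lambda(k(\cdot,r))$ and $R_\lambda=S_\lambda(R)$, with $k$ and $R$ from Lemma \ref{lem:struct}. The representation holds by the stochastic Fubini theorem. By \eqref{kest}, $\|k(t,r)-k(t-u,r)\|_p\le C\varpi(t-r)$, where
\[
\varpi(v)=\Big(v_+^{H_1-\frac12}+(v-u)_+^{H_1-\frac12}\Big)\one_{\{v\le2u\}}+u\,v^{H_1-\frac32}\one_{\{v>2u\}} .
\]
This function satisfies $\int\varpi=Cu^{H_1+1/2}$ and $\int\varpi^2=Cu^{2H_1}$.

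The second identity and the Burkholder inequality show that $\int_0^tk(t,r)dB_r$, and hence $R$, is $H_1$-H\"older in $L^p(\Omega)$. Part 1 of Lemma \ref{lem:haar} then yields
\[
\E\max_{\Lambda_j}\big(|S_\lambda|+|R_\lambda|\big)\le C2^{j/p}\,2^{-j\gamma}.
\]
The first identity and part 2 with $q=1$ give
\[
\sum_{\Lambda_j}\|k_\lambda(r)\|_2\le C2^{-j(\gamma-1/2)},\qquad r\in[0,L].
\]
Finally, \eqref{Rest} and part 2 with $q=2$ give $\sum_{\Lambda_j}\|R_\lambda\|_2^2\le C2^{-2j(\theta-\alpha)}$. So the expectations of the three terms in the brackets are $O(2^{-j(\gamma-1/4-1/p)})$, $O(2^{-j(\gamma-1/4)})$ and $O(2^{-j(\theta-\alpha)})$. Choose $p$ large and $c$ small.
\end{proof}

\subsection{The high frequencies}

\begin{lem}\label{lem:high}
Let $\gamma>\frac14$. There is a sequence $r_n\to0$, not depending on $\eps$ or $T$, such that for every real $\F_L$-measurable $\Theta$ with $|\Theta|\le1$,
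\[
\big\|\E(\Theta|\G)-\E(\Theta|\G_n)\big\|_1+\big\|\E(\Theta|\G^0)-\E(\Theta|\G^0_n)\big\|_1\le r_n .
\]
\end{lem}

\begin{proof}
The two terms are treated in the same way, and we consider the first. Write $\langle S,y\rangle_n=\sum_{j<n}\sum_{\Lambda_j}S_\lambda\cdot y_\lambda$.

\medskip
\noindent\emph{Step 1: the overlap.} All the objects in Lemma \ref{lem:K} are functions of $(\zeta,B|_{[0,L]})$. Let $B'$ be an independent Brownian motion on $[0,L]$, and mark with a prime the same functions of $(\zeta,B')$. Fix $K_0>0$ and put
\[
E=\{K\le K_0\},\qquad E'=\{K'\le K_0\},\qquad Q_n=\langle S,S'\rangle_n .
\]
We claim that, for $0\le n<n'$ and every $u>0$,
\begin{equation}\label{overlap}
\E\Big[\one_{E\cap E'}\exp\big(u\,2^{2cn}|Q_{n'}-Q_n|\big)\Big]\le C(u,K_0).
\end{equation}
With all sums taken over the levels $n\le j<n'$,
\[
Q_{n'}-Q_n=\int_0^L\Phi\,dB+\int_0^L\Psi\,dB'+\sum R_\lambda\cdot R_\lambda',
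\]
where $\Phi=\sum S_\lambda'^{\top}k_\lambda$ and $\Psi=\sum R_\lambda^\top k_\lambda'$. The first integral is an It\^o integral in the filtration $\F_r\vee\sigma(B')$, in which $B$ is a Brownian motion. The second is one in the filtration with the roles of $B$ and $B'$ exchanged. On $E\cap E'$, the definition of $K$ gives
\[
\|\Phi\|_{L^2(0,L)}+\|\Psi\|_{L^2(0,L)}+\Big|\sum R_\lambda\cdot R'_\lambda\Big|\le3K_0^2\sum_{j\ge n}2^{-2cj}=:C_12^{-2cn}.
\]
Since $\E\exp\big(v\int\Phi dB-\frac{v^2}2\int|\Phi|^2\big)\le1$ for all real $v$, we get
\[
\E\Big[\one_{E\cap E'}\exp\Big(\pm2u\,2^{2cn}\int_0^L\Phi\,dB\Big)\Big]\le e^{2u^2C_1^2}.
\]
The same bound holds for $\Psi$, and \eqref{overlap} follows by the Cauchy-Schwarz inequality.

Put $q=2^{2cn}|Q_{n'}-Q_n|$. Then $|e^{Q_{n'}}-e^{Q_n}|\le2^{-2cn}e^{|Q_n|+2q}$. Apply \eqref{overlap} to the pairs $(n,n')$ and $(0,n)$, noting that $Q_0=0$. This gives
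\begin{equation}\label{expQ}
\E\Big[\one_{E\cap E'}\big|e^{Q_{n'}}-e^{Q_n}\big|\Big]\le C(K_0)2^{-2cn}.
\end{equation}

\medskip
\noindent\emph{Step 2: the Bayes formula.} Under a measure $\Q$, let $\zeta$ keep its law and let $(y_\lambda)$ be i.i.d. standard normal vectors independent of $\zeta$. Define
\[
\rho_n(\Theta)=\E_B\Big[\Theta\exp\big(\langle S,y\rangle_n-\tfrac12\langle S,S\rangle_n\big)\Big],\qquad\pi_n=\frac{\rho_n(\Theta)}{\rho_n(1)},
\]
where $\E_B$ integrates over $B|_{[0,L]}$ with $(\zeta,y)$ fixed. The joint law of $\zeta$ and the first $n$ levels of $z$ has density $\rho_n(1)$ with respect to $\Q$, and $\E(\Theta|\G_n)=\pi_n(\zeta,z)$. As $|\pi_n|\le1$,
\begin{equation}\label{Bayes}
\begin{aligned}
\|\E(\Theta|\G_{n'})-\E(\Theta|\G_n)\|_1&=\E_\Q|\rho_{n'}(\Theta)-\pi_n\rho_{n'}(1)|\\
&\le\E_\Q|\rho_{n'}(\Theta)-\rho_n(\Theta)|+\E_\Q|\rho_{n'}(1)-\rho_n(1)| .
\end{aligned}
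\end{equation}
For every $n$, $\E_\Q|\rho_n(\Theta\one_{E^c})|\le\P(E^c)\le C/K_0$. Integrating over $y$ first, we also find
\[
\E_\Q\big|\rho_{n'}(\Theta\one_E)-\rho_n(\Theta\one_E)\big|^2=\E\Big[\Theta\Theta'\one_{E\cap E'}\big(e^{Q_{n'}}-e^{Q_n}\big)\Big].
\]
These relations hold for $\Theta=1$ as well. By \eqref{expQ}, the right hand side of \eqref{Bayes} is thus at most $C/K_0+C(K_0)2^{-cn}$. Let $n'\to\infty$, using martingale convergence, and minimise over $K_0$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $\gamma>\frac14$. Then, as $\eps\to0$,
\[
\|\widehat W-\widehat W^0\|_2\to0\qquad\text{and}\qquad \E\,\cW_2^2\big(\mu^\eps,\cN(0,\Upsilon)\big)\to0,
\]
where $\mu^\eps$ is the conditional law of $W_L-\widehat W$ given $\G$.
\end{lem}

\begin{proof}
Let $\Theta$ be as in Lemma \ref{lem:high} and fix $n$. Let $\rho^0_n$ and $\pi^0_n$ be the functions from its proof for the frozen model. Denote by $\Delta_n$ the Euclidean norm of the first $n$ levels of $S(U)-S(U^0)$, so that $\E\Delta_n\le C(n)\delta^\eta$.

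The $L^1$ distance between the densities of $\cN(u,I)$ and $\cN(v,I)$ is at most $|u-v|$. Hence $\E_\Q|\rho_n(\Theta)-\rho_n^0(\Theta)|\le\E\Delta_n$, and as in \eqref{Bayes},
\[
\E|\pi_n(\zeta,z)-\pi^0_n(\zeta,z)|\le2\,\E\Delta_n .
\]
The gradient of $\pi^0_n(\zeta,\cdot)$ is the posterior covariance between $\Theta$ and the first $n$ levels of $S(U^0)$. Given $\zeta$, these levels are Gaussian and are observed in standard normal noise, so their posterior covariance matrix is at most $I$. Thus $\pi_n^0(\zeta,\cdot)$ is $1$-Lipschitz, and $\E|\pi^0_n(\zeta,z)-\pi^0_n(\zeta,z^0)|\le\E\Delta_n$. Together with Lemma \ref{lem:high}, this gives
\[
\|\E(\Theta|\G)-\E(\Theta|\G^0)\|_1\le r_n+3C(n)\delta^\eta .
\]
Since $n$ is arbitrary, the left hand side tends to zero, uniformly in $\Theta$.

Apply this to truncations of the components of $W_L$. Since $W_L$ has a fixed Gaussian law, we obtain $\|\widehat W-\widehat W^0\|_2\to0$. Next apply it to the real and imaginary parts of $e^{iu\cdot W_L}$. It follows that the Fourier transforms of $\mu^\eps$ and $\cN(0,\Upsilon)$ at each $u$ differ by $o(1)$ in $L^1(\Omega)$. Therefore $\E\,\mathsf d(\mu^\eps,\cN(0,\Upsilon))\to0$, where $\mathsf d$ is the $L^1(e^{-|u|^2}du)$ distance between the Fourier transforms.

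The probability measures with fourth moment at most a given constant form a $\cW_2$-compact set, on which $\mathsf d$ and $\cW_2$ are uniformly equivalent. Since $\E\int|y|^4\mu^\eps(dy)\le C$, the distance $\cW_2(\mu^\eps,\cN(0,\Upsilon))$ tends to zero in probability. It is bounded in $L^4(\Omega)$, so it also tends to zero in mean square.
\end{proof}

\subsection{The explicit filter}
Fix $w\in\mathcal K$, and take $L_w\ge1$ such that every $\mathcal A(y,\cdot)$, $y\in\Real^d$, is supported in $(0,L_w)$.

\begin{lem}\label{lem:upper}
For $L\ge2L_w$,
\[
\limsup_{\eps\to0}\big\|\delta^{-H_1}(X_T-\overline X_T)-\sigma(x)(W_L-\widehat W^0)\big\|_2\le r(w,L),
\]
where
\[
r(w,L)=\sqrt{C_*\big(\cE(w)-p_{c_0L}\big)}+C_w\big(L^{H_1-1}+L^{H_2-1}\big).
\]
Here $C_w$ does not depend on $L$, and $C_*$ depends on neither $L$ nor $w$.
\end{lem}

\begin{proof}
Write $\check X=\check X_T$. Since $\int\mathcal A(y,t)dt=(D^{-1}N^\top)(y)$, the definition \eqref{filter} can be rewritten as
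\[
\overline X_T=\check X+(\sigma D^{-1}N^\top)(\check X)\big(h(x)-h(\check X)\big)+\delta^{H_1}\sigma(\check X)\int_0^L\mathcal A(\check X,L-t)dZ_t .
\]
We have $\sigma D^{-1}N^\top h'=I$, so the first two terms add up to $x+O(|x-\check X|^2)$. By Lemma \ref{lem:local}, $\|x-\check X\|_p\le C\delta^{H_1}$. The function $\partial_t\mathcal A(y,t)$ is bounded and Lipschitz in $y$. Integrating by parts, we may therefore replace $\check X$ by $x$ and $Z$ by $Z^0$ in the last term, at the cost of $O(\delta^{H_1+\eta})$ in $L^2(\Omega)$. Using Lemma \ref{lem:local} once more, we get
\[
\big\|\delta^{-H_1}(X_T-\overline X_T)-\sigma(x)\,e(W,V)\big\|_2\le C\delta^\eta,
\]
where, with $A=A(x)$,
\begin{align*}
e(W,V)&=W_L-\int_0^L\mathcal A(x,L-t)dZ^0_t\\
&=\int_0^LA\,w\big((L-t)A\big)(W_L-W_t)dt-\int_0^L\mathcal A(x,L-t)dV_t .
\end{align*}
By linearity, $e(W,V)=e(\overline W,\overline V)+e(\widetilde W,\widetilde V)$. The integrands vanish for $t<L-L_w$, so \eqref{past} gives
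\[
\|e(\overline W,\overline V)\|_2\le C_w(L^{H_1-1}+L^{H_2-1}).
\]

Suppose for a moment that $x$ is nonrandom. The derivative of an fBm has spectral density $\frac{\kappa(H)}{2\pi}|\omega|^{1-2H}$. Diagonalising $D(x)$ and rescaling, we see that $e(W,V)$ has covariance $\cE(w)D(x)^{-\nu}$ and that its two summands are independent. The actual $x$ is $\F_0$-measurable, while $(\widetilde W,\widetilde V)$ is independent of $\F_0$. Hence
\[
\E|e(\widetilde W,\widetilde V)|^2\le\cE(w)\,\E\tr D(x)^{-\nu}.
\]
The difference $e(\widetilde W,\widetilde V)-(W_L-\widehat W^0)$ is $\G^0$-measurable, and so it is orthogonal to $W_L-\widehat W^0$. By \eqref{Ups}, its mean square is at most $(\cE(w)-p_{c_0L})\,\E\tr D(x)^{-\nu}$. The claim follows with $C_*=\sup|\sigma|^2\sup\tr D^{-\nu}$.
\end{proof}

\subsection{Completion of the proofs}
Let $\gamma>\frac14$, and put
\[
\Delta=\delta^{-H_1}(X_T-\overline X_T),\qquad J=\sigma(x)(W_L-\widehat W).
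\]
Lemmas \ref{lem:compare} and \ref{lem:upper} give $\limsup_{\eps\to0}\|\Delta-J\|_2\le r(w,L)$. Since $\F^Y_T\subseteq\G$ and $x$ is $\G$-measurable, $\E(J|\F^Y_T)=0$. Consequently,
\[
\delta^{-H_1}(\widehat X_T-\overline X_T)=\E(\Delta-J|\F^Y_T).
\]
The left hand side does not involve $L$. Letting $L\to\infty$ and using Lemma \ref{lem:scalar}, we obtain Theorem \ref{thm:filter}.

For $\Delta^*=\delta^{-H_1}(X_T-\widehat X_T)$ we have $\Delta^*-J=(\Delta-J)-\E(\Delta-J|\F^Y_T)$. Hence $\limsup\|\Delta^*-J\|_2\le r(w,L)$. Let $\Pi^\G$ be the conditional law of $\Delta^*$ given $\G$. By Lemma \ref{lem:compare},
\[
\limsup_{\eps\to0}\big\|\cW_2\big(\Pi^\G,\cN(0,\sigma(x)\Upsilon\sigma(x)^\top)\big)\big\|_2\le r(w,L).
\]
By \eqref{Ups}, replacing this covariance with $\Sigma(x)$ costs at most $\sqrt{C_*(p_*-p_{c_0L})}$, which does not exceed $r(w,L)$. Since $\sigma D^{-\nu/2}$ is Lipschitz, the map $y\mapsto\cN(0,\Sigma(y))$ is Lipschitz in $\cW_2$. By Lemma \ref{lem:local}, both $x-X_T$ and $\widehat X_T-X_T$ tend to zero in $L^2(\Omega)$. Therefore
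\[
\limsup_{\eps\to0}\big\|\cW_2\big(\Pi^\G,\cN(0,\Sigma(\widehat X_T))\big)\big\|_2\le2r(w,L).
\]
The Gaussian law here is $\F^Y_T$-measurable, $\Pi^\eps_T=\E(\Pi^\G|\F^Y_T)$, and $\cW_2^2$ is convex in its first argument. So the same bound holds with $\Pi_T^\eps$ in place of $\Pi^\G$. Replace $\Sigma(\widehat X_T)$ by $\Sigma(X_T)$, let $L\to\infty$, and then let $\cE(w)\to p_*$. This proves \eqref{BvM}.

Finally, for centred laws $\mu$ and $\mu'$ at distance $\cW_2$,
\[
|\Cov\mu-\Cov\mu'|\le\cW_2^2+2\cW_2\sqrt{\tr\Cov\mu'} .
\]
Since $\Sigma$ is bounded, \eqref{cov} follows. Taking the trace and the expectation gives the asymptotics of $P_T(\eps)$. \qed

\section{Proof of Theorem \ref{thm:super}}\label{sec:super}

Now $\gamma\le\frac14$ and $H_1<\frac14$, and $W,V$ denote the original processes again.

\subsection{Exact recovery}
Fix $\eps>0$ and a nonzero $\psi\in C_c^\infty(0,1)$ with $\int\psi=0$. Let $0<\tau\le\ell\le\frac12(T\wedge1)$ and $\mathcal I=[T-\ell,T]$. For $t\in\mathcal I$ define the observable quantity
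\[
y_\tau(t)=\tau^{-H_2}\int\psi\Big(\frac{t-r}\tau\Big)dY_r=\tau^\gamma s_\tau(t)+\sqrt\eps\,v_\tau(t),
\]
where
\[
s_\tau(t)=\tau^{-1-H_1}\int\psi\Big(\frac{t-r}\tau\Big)h(X_r)dr,\qquad v_\tau(t)=\tau^{-H_2}\int\psi\Big(\frac{t-r}\tau\Big)dV_r .
\]
Let $u_\tau$ be defined as $s_\tau$, with $W_r$ in place of $h(X_r)$. By Lemma \ref{lem:local} and $\int\psi=0$,
\begin{equation}\label{su}
\|s_\tau(t)-N(X_T)u_\tau(t)\|_2\le C\ell^{H_1},\qquad t\in\mathcal I .
\end{equation}

The processes $u_\tau$ and $v_\tau$ are stationary Gaussian with independent components. Their spectral densities are $\tau f_1(\tau\omega)$ and $\tau f_2(\tau\omega)$, where
\[
f_1(\omega)=\frac{\kappa(H_1)}{2\pi}\frac{|\widehat\psi(i\omega)|^2}{|\omega|^{1+2H_1}},\qquad f_2(\omega)=\frac{\kappa(H_2)}{2\pi}\frac{|\widehat\psi(i\omega)|^2}{|\omega|^{2H_2-1}}.
\]
Both functions are bounded and integrable. Put $\mathfrak m_i=\int f_i>0$ and
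\[
J_\tau=\int_{\mathcal I}(v_\tau v_\tau^\top-\mathfrak m_2I)dt .
\]
Let $\mathsf r$ be the cross-covariance function of a component of $v_\tau$ and the same component of $v_{\tau'}$. By Wick's formula and Plancherel's identity, for any entry $(i,k)$,
\begin{equation}\label{Jcov}
\big|\E J^{ik}_\tau J^{ik}_{\tau'}\big|\le2\ell\int\mathsf r^2=4\pi\ell\,\tau\tau'\int f_2(\tau\omega)f_2(\tau'\omega)d\omega\le C(\tau\wedge\tau').
\end{equation}
The same calculation shows that $\ell^{-1}\int_{\mathcal I}u_\tau u_\tau^\top dt\to\mathfrak m_1I$ in $L^2(\Omega)$ as $\tau\to0$.

Consider the statistic
\begin{align*}
a_\tau&=\frac{\tau^{-2\gamma}}{\mathfrak m_1\ell}\int_{\mathcal I}\big(y_\tau y_\tau^\top-\eps\mathfrak m_2I\big)dt\\
&=\frac1{\mathfrak m_1\ell}\Big(\int_{\mathcal I}s_\tau s_\tau^\top dt+\sqrt\eps\,\tau^{-\gamma}\int_{\mathcal I}(s_\tau v_\tau^\top+v_\tau s_\tau^\top)dt+\eps\,\tau^{-2\gamma}J_\tau\Big).
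\end{align*}
By \eqref{su}, the contribution of the first term differs from $a(X_T)$ by at most $C\ell^{H_1}+o(1)$ in $L^1(\Omega)$ as $\tau\to0$, with $C$ independent of $\ell$. Given $X$, each entry of the second integral is centred Gaussian, with variance at most $C\tau\|f_2\|_\infty\int_{\mathcal I}|s_\tau|^2dt$. The second term is therefore $O(\tau^{1/2-\gamma})$ in $L^2(\Omega)$.

The third term does not vanish when $\gamma=\frac14$, so we average over the scales $\tau_j=2^{-j}$. By \eqref{Jcov} and $\gamma\le\frac14$,
\[
\E\Big|\frac1n\sum_{n<j\le2n}\tau_j^{-2\gamma}J_{\tau_j}\Big|^2\le\frac C{n^2}\sum_{n<j,j'\le2n}2^{-|j-j'|/2}\le\frac Cn .
\]
Consequently,
\[
\limsup_{n\to\infty}\Big\|\frac1n\sum_{n<j\le2n}a_{\tau_j}-a(X_T)\Big\|_1\le C\ell^{H_1}.
\]
Since $\ell$ is arbitrarily small, $a(X_T)$ is an $L^1$ limit of $\F^Y_T$-measurable matrices. If $a$ is one-to-one, it has a Borel inverse, and $X_T=\widehat X_T$ a.s. This proves part 1.

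\subsection{Failure of the Gaussian approximation}
Let $X'$ be a conditionally independent copy of $X_T$ given $\F^Y_T$. By part 1, $a(X')=a(X_T)$ a.s. By \eqref{crude}, $\|X'-X_T\|_4\le C\eps^{\nu/2}$. For $y\in\mathcal O$, let $\varrho(y)>0$ be the largest radius, not exceeding $1$, of an open ball centred at $y$ on which $a$ is one-to-one. Then
\[
\P(X_T\in\mathcal O,\ X'\ne X_T)\le\P\big(X_T\in\mathcal O,\ |X'-X_T|\ge\varrho(X_T)\big)\to0 .
\]
We have $\tr\Cov(X_T|\F^Y_T)\le\E\big(|X'-X_T|^2\,\big|\,X_T,\F^Y_T\big)$, because the mean minimises the mean square distance. The Cauchy-Schwarz inequality now gives
\[
\E\Big(\tr\Cov(X_T|\F^Y_T)\one_{\{X_T\in\mathcal O\}}\Big)\le C\eps^\nu\,\P(X_T\in\mathcal O,\ X'\ne X_T)^{1/2}=o(\eps^\nu).
\]

For each $X_0$, equation \eqref{Xeq} defines a homeomorphism between the noise paths and the continuous paths starting at $X_0$. Since fBm has full support, $\P(X_T\in\mathcal O)>0$ whenever $\mathcal O\ne\emptyset$. As $\Sigma$ is positive definite, \eqref{cov} fails, and therefore so does \eqref{BvM}. If $d=m=1$, then $a'=2\sigma^2h'h''$ and $h'$ never vanishes, so $\mathcal O$ contains every point where $h''\ne0$. \qed

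\appendix
\section{Proof of Lemma \ref{lem:scalar}}\label{app}

As in \eqref{white}, the observation is equivalent to the process
\[
c_2^{-1}I^{1-\alpha}\widetilde W+B^\circ=\frac{c_1}{c_2}I^\gamma B+B^\circ .
\]
Its linear functionals are the integrals of $g(L-t)$ against this process, with $g\in L^2(0,L)$. By the It\^o isometry,
\[
p_L=\min_g\mathcal J_L(g),\qquad \mathcal J_L(g)=\Big\|\phi_1-\frac{c_1}{c_2}I^\gamma g\Big\|^2_{L^2(0,L)}+\|g\|^2_{L^2(0,L)} .
\]
In particular, $p_L$ is positive and nondecreasing. Denote its limit by $p_\infty$.

For $w\in C_c^\infty(0,\infty)$ let $g_w=c_2I^{1-\alpha}w'$, whose Laplace transform is $c_2z^{-\alpha}\widehat w(z)$. If $w\in\mathcal K$, then $\phi_1-\frac{c_1}{c_2}I^\gamma g_w$ has the transform $c_1z^{-H_1-1/2}(1-\widehat w(z))$. Both transforms belong to the Hardy space $H^2$ of the right half-plane, and Plancherel's identity gives $\mathcal J_\infty(g_w)=\cE(w)$. Hence $p_\infty\le p_*<\infty$.

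For the reverse inequality, extend the minimisers of $\mathcal J_L$ by zero. They are bounded in $L^2(\Real_+)$, so they have a weak limit point $g$ as $L\to\infty$. By weak lower semicontinuity on each finite interval, $\mathcal J_\infty(g)\le p_\infty$. Fix $w_0\in\mathcal K$ and put $f=g-g_{w_0}$. Then both $f$ and $I^\gamma f$ lie in $L^2(\Real_+)$. It suffices to approximate $f$, in the norm
\[
\|f\|_*^2=\int_\Real\big(1+|\omega|^{-2\gamma}\big)|\widehat f(i\omega)|^2d\omega,
\]
by functions $g_v$ with $v\in C_c^\infty(0,\infty)$ and $\int v=0$. Indeed, then $w_0+v\in\mathcal K$ and $\cE(w_0+v)\to\mathcal J_\infty(g)$.

By dominated convergence, $f$ is the $\|\cdot\|_*$-limit of the functions with transforms
\[
\Big(\frac{nz}{nz+1}\Big)^3\Big(\frac n{z+n}\Big)^3\widehat f(z),\qquad n\to\infty .
\]
Each of these has the form $z^{2-\alpha}(1+z)^{-4}\widehat u(z)$ with $u\in L^2(\Real_+)$, because $|\alpha|<\frac12$. Since $2-\alpha-\gamma=\frac32-H_1>0$, this expression is continuous in $u$, from $L^2(\Real_+)$ to $\|\cdot\|_*$. The functions $u=(1+\frac d{dt})^4u_0$ with $u_0\in C_c^\infty(0,\infty)$ are dense in $L^2(\Real_+)$. Indeed, anything orthogonal to them is a polynomial times $e^t$, and hence zero. For such $u$ the expression is the transform of $g_v$ with $v=u_0''/c_2$. This proves $p_\infty=p_*$.

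Finally, consider the model $X=W$, $Y=\int W+V$ on $[0,L]$. Its filtering error is at least $p_L$, which is the error when the past of $B$ and $B^\circ$ is also known. It is at most $\cE(w)$ if $w\in\mathcal K$ is supported in $(0,L)$, since $\cE(w)$ is the error of the estimator $\int_0^Lw(L-t)dY_t$. So this error tends to $p_*$, that is, $p_*=P_\infty(0,1)$. \qed

\end{document}
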